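\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
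\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tZ}{\widetilde{\mathcal{Z}}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\proj}{\mathbf{P}_{\kappa}}
\newcommand{\SHF}{\mathsf{SHF}}
\newcommand{\paths}{C(\R^2_{\leqslant},\mathcal{M}_+(\R^4))}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\normop}[1]{\Vert #1\Vert_{\mathrm{op}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Continuous-time directed polymers and the Critical SHF\\ without moment assumptions on the walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We study planar continuous-time directed polymers with an arbitrary jump measure, in a Brownian environment with a non-negative summable covariance. We prove that the moments of all orders converge to those of the Critical Stochastic Heat Flow (SHF) if and only if the walk is attracted to a Gaussian law, the difference of two independent walks is recurrent, and the coupling lies in a window determined by the two-particle ground state. The moment operators then converge in norm, and the partition functions converge in law. This removes the symmetry, the $2+\delta$ moments and the logarithmic condition on the covariance from a theorem of Surendranath~\cite{sur26}, and it covers walks of infinite variance. For transient walks the high moments diverge. We show that the SHF still arises in this window, at a coupling bounded away from zero, if the truncated variance of a jump grows like $(\log R)^{\gamma}$ with $1<\gamma\le2$. For every $\gamma>2$ there are walks for which the limit is deterministic.
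\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A directed polymer is a random walk reweighted by the energy that it collects from a random space-time environment. The strength of the reweighting is set by a coupling constant $\beta$; see \cite{zyg24} for a survey. The point-to-point partition functions solve a discrete version of the Stochastic Heat Equation (SHE)
\[
\partial_t Z=\tfrac12\Delta Z+\sqrt{\beta}\,Z\,\dot W .
\]
In the plane this equation is invariant under diffusive scaling and has no classical solution. For the simple random walk run for a time $N$, a random limit appears when $\beta$ is tuned to a narrow window around a multiple of $1/\log N$. This limit is the \emph{Critical Stochastic Heat Flow} of Caravenna, Sun and Zygouras~\cite{csz23}.

The moments of the SHF were known before the flow itself. The second moment was found in \cite{bc98} and the third in \cite{csz19}. Gu, Quastel and Tsai~\cite{gqt21}, building on \cite{dr04}, showed that the $n$-th moment is given by the \emph{delta-Bose semigroup} $\cQ^{n,\theta}(t)$. This is a strongly continuous semigroup on $L^2(\R^{2n})$, and $\theta\in\R$ records the position in the window. For $n=1$ it is the heat semigroup. For $n=2$ it is written out in \eqref{eq:limitfiber} below, and we shall not need a formula for larger $n$.

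Tsai~\cite{tsai} turned these moments into a definition of the flow. Write $\mathcal M_+(\R^4)$ for the locally finite measures with the vague topology and $\R^2_\le=\{(s,t):s\le t\}$, and give $\paths$ the topology of locally uniform convergence.

\begin{definition}[{\cite[Definition 1.2]{tsai}}]\label{def:shf}
An $\SHF(\theta)$ is a random element $\cZ^\theta$ of $\paths$ with the following properties.
\begin{enumerate}[(i),nosep]
\item For $s<t<u$, the composition of $\cZ^\theta_{s,t}$ and $\cZ^\theta_{t,u}$ through some non-negative continuous approximate identity on $L^2(\R^2)$ converges in probability to $\cZ^\theta_{s,u}$.
\item The increments over consecutive time intervals are independent.
\item For $n\le4$, $s<t$ and $f_i,g_i\in L^2(\R^2)$,
\begin{equation}\label{eq:shfmoments}
\E\prod_{i=1}^n\langle f_i,\cZ^\theta_{s,t}\,g_i\rangle=\big\langle f_1\otimes\dots\otimes f_n,\ \cQ^{n,\theta}(t-s)\,g_1\otimes\dots\otimes g_n\big\rangle .
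\end{equation}
\end{enumerate}
\end{definition}

We use two known facts. Fix a probability density $\varrho\in C_c^\infty(\R^2)$ and let $\Phi=\varrho*\varrho(-\,\cdot)$. Let $\tZ^\varepsilon_{s,t}$ be the fundamental solution of the SHE whose noise has spatial covariance $\varepsilon^{-2}\Phi(\cdot/\varepsilon)$ and whose coupling is
\begin{equation}\label{eq:betatilde}
\widetilde\beta_\varepsilon=\frac{2\pi}{|\log\varepsilon|}+\frac{\pi}{|\log\varepsilon|^2}\Big(\theta-2\log2+2\gamma_{\rm EM}+2\iint\Phi(x)\log|x-x'|\,\Phi(x')\,\d x\,\d x'\Big),
\end{equation}
where $\gamma_{\rm EM}$ is Euler's constant.
\begin{enumerate}[(F1),nosep]
\item The law of $\SHF(\theta)$ is unique, $\tZ^\varepsilon$ converges to it in $\paths$, and \eqref{eq:shfmoments} holds for every $n$ \cite[Theorem 1.3, Proposition 1.5, Corollary 1.8]{tsai}.
\item $\E(\tZ^\varepsilon_{0,t})^{\otimes2}\to\cQ^{2,\theta}(t)$ strongly on $L^2(\R^4)$ as $\varepsilon\to0$ \cite{gqt21}.
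\end{enumerate}

\medskip
Several recent works enlarge the class of models that converge to the SHF. The closest to ours is that of Surendranath~\cite{sur26}, on continuous-time polymers in a correlated Brownian environment. It proves strong convergence of all moment operators, and convergence in law. The jump measure there is symmetric, with identity covariance and $2+\delta$ moments, and the covariance of the environment is summable with a squared logarithmic moment. Drillick, Hou and Parekh~\cite{dhp26} treat general linear stochastic flows with a finite range of dependence, under heat kernel bounds that give the jumps moments of all orders. Cao, Rang and Wu~\cite{crw26} treat the simple random walk in a Gaussian environment with a non-summable covariance. In all these works the walk is diffusive and the effective coupling tends to zero.

Below the critical window, much less is required of the walk: the results of \cite{csz17} rest on a local limit theorem and a slowly diverging overlap. At fixed coupling, general walks are studied in \cite{jl25}. In this paper we ask what the walk must satisfy inside the critical window. For the convergence of the moments we give a complete answer. For convergence in law we find a second threshold, which lies among the transient walks.

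\subsection{The model and main results}

Let $S$ be the random walk on $\Z^2$ that jumps at rate one with jump measure $\nu$. Write $\cL$ for its generator and $\sfp_t$ for the law of $S_t$ when $S_0=0$. The environment is a jointly Gaussian family of two-sided Brownian motions $\cB_t(x)$, $x\in\Z^2$, with $\d\langle\cB(x),\cB(y)\rangle_t=\kappa(x-y)\,\d t$. The point-to-point partition function is
\[
Z^\beta_{s,t}(x,y)=\mathbb E\Big[\exp\Big(\sqrt\beta\int_s^t\d\cB_u(S_u)-\frac\beta2\kappa(0)(t-s)\Big)\mathbf 1_{\{S_t=y\}}\ \Big|\ S_s=x\Big].
\]
Here $\mathbb E$ averages over the walk, while $\E$ will average over the environment. By the Feynman--Kac formula,
\[
\E(Z^\beta_{s,t})^{\otimes n}=e^{(t-s)\cH_n},\qquad \cH_n=\sum_{i=1}^n\cL^{(i)}+\beta\sum_{i<j}\kappa(x_i-x_j).
\]

For each real $N\ge1$, take an invertible $2\times 2$ matrix $A_N$, a vector $b_N$ and a coupling $\beta_N\ge0$. Put $D_N=|\det A_N|$ and $L_N=D_N/N$. The rescaled partition function is the kernel on $\R^2\times\R^2$ given by
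\begin{equation}\label{eq:rescaled}
\cZ^N_{s,t}(z,z')=D_N\,Z^{\beta_N}_{Ns,Nt}\big(\lfloor A_Nz+sb_N\rfloor,\lfloor A_Nz'+tb_N\rfloor\big).
\end{equation}
In each variable it is constant on \emph{cells} of area $1/D_N$, and $\cZ^N_{s,t}\cZ^N_{t,u}=\cZ^N_{s,u}$. The moment operator $\cQ^n_N(t)=\E(\cZ^N_{0,t})^{\otimes n}$ acts on $L^2(\R^{2n})$. The operator $\E(\cZ^N_{s,s+t})^{\otimes n}$ is conjugate to it by a translation, which commutes with $\cQ^{n,\theta}(t)$.

\begin{assumption}
Throughout the paper, the support of $\nu$ generates the group $\Z^2$; the function $\kappa$ is non-negative and non-negative definite, with $\sum_x\kappa(x)=1$; and $\normop{A_N^{-1}}\to0$.
\end{assumption}

Let $\sfq(t)=\sum_x\sfp_t(x)^2$ be the probability that two independent walks are at the same site at time $t$. Let $\Lambda(\beta)\ge0$ be the top of the spectrum of $\cL+\cL^*+\beta\kappa$ on $\ell^2(\Z^2)$. Consider the conditions
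\begin{gather}
A_N^{-1}(S_N-b_N)\ \text{converges in law to a standard Gaussian vector},\tag{CLT}\label{CLT}\\
N\Lambda(\beta_N)\to e^\theta,\tag{W}\label{W}\\
\int_0^\infty\sfq(t)\,\d t=\infty.\tag{R}\label{R}
\end{gather}
We call the walk \emph{recurrent} if \eqref{R} holds and \emph{transient} otherwise, so these words always refer to the difference of two independent copies. Couplings satisfying \eqref{W} always exist, and \eqref{eq:window} below describes them. This parametrization of the window is the one used in \cite{crw26}, and a closely related one appears in \cite{dhp26}.

\begin{theorem}\label{thm:main}
Fix $\theta\in\R$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For every $n$, $\normop{\cQ^n_N(t)-\cQ^{n,\theta}(t)}\to0$, uniformly for $t$ in compact subsets of $(0,\infty)$.
\item For every $n$ and all $f,g\in C_c(\R^2)$, $\E\langle f,\cZ^N_{0,1}g\rangle^n\to\langle f^{\otimes n},\cQ^{n,\theta}(1)g^{\otimes n}\rangle$.
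\item Conditions \eqref{CLT}, \eqref{W} and \eqref{R} hold.
\end{enumerate}
\end{theorem}

Every walk of finite variance satisfies \eqref{R}, and satisfies \eqref{CLT} with the usual normalization. The theorem thus contains the convergence statement of \cite[Theorem 1.1]{sur26} and upgrades it from the strong to the norm topology. For Schr\"odinger operators in the continuum, norm resolvent convergence is due to Griesemer and Hofacker~\cite{gh22}.

Condition \eqref{CLT} does not imply \eqref{R}. In the transient case $\beta_N$ tends to a positive constant and all sufficiently high moments diverge. Convergence in law can survive this. For $T\ge1$, let $\kappa_T$ be the convolution square of the uniform law on $\{x\in\Z^2:|A_T^{-1}x|\le1\}$.

\begin{theorem}\label{thm:law}
Assume \eqref{CLT} and \eqref{W}. Then $\cZ^N$ converges in law to $\SHF(\theta)$ in $\paths$ in each of the following cases.
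\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The walk is recurrent and $\kappa$ is arbitrary.
\item The walk is transient and $\kappa=\kappa_T$, with $T$ fixed and sufficiently large.
\end{enumerate}
The finite-dimensional distributions of $(\cZ^N_{s,t})_{s<t}$ converge to those of $\SHF(\theta)$ also in the following case.
\begin{enumerate}[label=\textup{(\alph*)},nosep,start=3]
\item The walk is transient, $\kappa$ is arbitrary, and
\begin{equation}\label{eq:T}
t\,\sfq(t)=O\bigg(\Big(\int_t^\infty\sfq(s)\,\d s\Big)^2\bigg)\qquad\text{as }t\to\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Conversely, convergence in law forces \eqref{CLT}: by Fatou's lemma, every vague limit of the law of $A_N^{-1}(S_N-b_N)$ then dominates the Gaussian law. So \eqref{CLT} is necessary and sufficient for a walk to produce the SHF in \emph{some} environment. The next result shows that \eqref{CLT} and \eqref{W} do not suffice in \emph{every} environment.

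\begin{theorem}\label{thm:counter}
Let $\kappa=\mathbf 1_{\{0\}}$. Assume \eqref{CLT}, \eqref{W} and
\begin{equation}\label{eq:entropy}
\int_0^\infty\sfq(t)\log\frac1{\sfq(t)}\,\d t<\frac32\int_0^\infty\sfq(t)\,\d t<\infty .
\end{equation}
Then, for every $t>0$, $\cQ^2_N(t)\to\cQ^{2,\theta}(t)$ in norm, but $\cZ^N_{0,t}$ converges in probability to the heat kernel. Moreover, let $\nu$ be any jump measure that satisfies \eqref{CLT} and $\int_1^\infty\sfq(t)\log t\,\d t<\infty$, and let $\mathsf u_R$ be the uniform law on $[-R,R]^2\cap\Z^2$. For large $R$, the measure $\frac1{10}\nu+\frac9{10}\mathsf u_R$ satisfies \eqref{eq:entropy}, and satisfies \eqref{CLT} with a suitable normalization.
\end{theorem}

\begin{example}
Let $\nu(x)\sim c|x|^{-4}(\log|x|)^{\gamma-1}$ with $\gamma>0$. The variance truncated at $R$ is of order $(\log R)^\gamma$. Condition \eqref{CLT} holds with a scalar $A_N\asymp(N\log^\gamma N)^{1/2}$, and $\sfq(t)\asymp1/(t\log^\gamma t)$ by Lemma~\ref{lem:symbol}. In the window \eqref{W}, the three theorems give the following.
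\begin{center}
\begin{tabular}{l|l|l|l}
 & $\lim\beta_N$ & moments & limit in law\\\hline
$0<\gamma\le1$ & zero & all converge & always the SHF\\
$1<\gamma\le2$ & positive & high moments diverge & always the SHF\\
$\gamma>2$ & positive & high moments diverge & SHF and heat kernel both occur
\end{tabular}
\end{center}
For $\gamma=1$ the critical coupling is of order $1/\log\log N$.
\end{example}

\begin{remark}
Two questions on convergence in law are left open. For a general $\kappa$, we have no necessary and sufficient condition that covers every transient walk. We also do not know whether, under \eqref{eq:entropy}, a coupling above the window \eqref{W} leads to the SHF. Non-summable covariances are not considered here, so our results do not contain those of \cite{crw26}.
\end{remark}

We do not use the $n$-particle resolvent expansion of \cite{gqt21,sur26}, which is tied to integer moments. We solve only the two-particle problem. The main new ingredient is a Lyapunov function, built by cutting the two-particle ground state into frequency shells, which bounds real moments of order above two. (A single quadratic form in the Green's function was used in \cite{ch06} to study localization.) We then compare the polymer with $\tZ^\varepsilon$ by exchanging one time block at a time. This use of Lindeberg's method is due to Tsai, who suggested in \cite[Remark 1.4]{tsai} that two matching moments and one higher bound should be enough. The convergence of the higher moments comes last, as a consequence of convergence in law. Theorem~\ref{thm:counter} uses a fractional moment bound of the type introduced in \cite{ed92}; see also \cite{cc09}.

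\begin{notation}
We write $a\lesssim b$ if $a\le Cb$ for all large $N$, with $C$ independent of $N$ and of the running variables. We write $a\asymp b$ if also $b\lesssim a$, and $a\sim b$ if $a/b\to1$. The Fourier transform is $\hat u(\xi)=\sum_xu(x)e^{-\im\xi\cdot x}$ for $\xi\in\T=[-\pi,\pi)^2$, and likewise on $\R^2$. In Fourier space, $\d\xi$ and $\d\eta$ denote Lebesgue measure divided by $(2\pi)^2$. The orthogonal projection onto $\sqrt\kappa$ is $\proj$. For Karamata's theorems and Potter's bounds we refer to \cite[Chapter 1]{bgt}.
\end{notation}

Section~\ref{sec:two} treats two particles, and Section~\ref{sec:moments} proves the moment bounds. Theorems~\ref{thm:law}, \ref{thm:main} and \ref{thm:counter} are proved in Sections~\ref{sec:shf}, \ref{sec:semigroup} and \ref{sec:counter}, in that order.

\section{The two-particle delta-Bose gas}\label{sec:two}

In Sections~\ref{sec:two}--\ref{sec:shf} we assume \eqref{CLT} and \eqref{W}, and write $\beta=\beta_N$ and $\Lambda=\Lambda(\beta_N)$. Nothing in the present section requires recurrence.

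\subsection{The symbol}

Let $\Psi(\xi)=\sum_x(1-e^{\im\xi\cdot x})\nu(x)$ and $\psi=\operatorname{Re}\Psi$. A finite part of the support of $\nu$ generates $\Z^2$, so $\psi(\xi)\ge c|\xi|^2$ on $\T$. The rescaled walk $S^N_t=A_N^{-1}(S_{Nt}-tb_N)$ has characteristic exponent
\[
\Psi_N(\eta)=N\Psi(A_N^{-\tr}\eta)+\im\eta\cdot A_N^{-1}b_N ,
\]
where $A_N^{-\tr}$ is the inverse of the transpose $A_N^{\tr}$. Set $\psi_N=\operatorname{Re}\Psi_N$, $\T_N=A_N^\tr\T$ and $\sfv(\lambda)=\int_\T\mathbf 1_{\{2\psi\le\lambda\}}\,\d\xi$. The next lemma takes the place of a Taylor expansion of the symbol.

\begin{lemma}\label{lem:symbol}
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\Psi_N(\eta)\to\frac12|\eta|^2$ locally uniformly. If $\eta_N\in\T_N$ and $|\eta_N|\to\infty$, then $\psi_N(\eta_N)\to\infty$.
\item The function $\sfv(\lambda)/\lambda$ is slowly varying at $0$, and $\sfq(N)\sim\sfv(1/N)\sim1/(4\pi D_N)$. In particular $1\lesssim L_N= N^{o(1)}$. For each fixed $p>1$,
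\begin{equation}\label{eq:potter}
D_N\,\sfv(\tau/N)\lesssim\tau^{p}\quad(\tau\ge1),\qquad D_N\,\sfq(Ns)\lesssim1+(s\vee N^{-1})^{-5/4}\quad(s\ge0).
\end{equation}
\item For all $\eta,\eta'$, $|\Psi_N(\eta+\eta')-\Psi_N(\eta)-\Psi_N(\eta')|\le2\sqrt{\psi_N(\eta)\psi_N(\eta')}$. Hence $\sqrt{\psi_N}$ is subadditive and $|\Psi_N(\eta)|\lesssim1+|\eta|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is L\'evy's continuity theorem. It implies that $|A_N^\tr\xi|\le C|A_{N-1}^\tr\xi|$ for all $\xi$ and all large $N$. Otherwise, along a subsequence, there would be $\xi_N$ with $|A_N^\tr\xi_N|=1$ and $A_{N-1}^\tr\xi_N\to0$, and $N\psi(\xi_N)$ would tend both to $\frac12$ and to $0$.

Given a small $\xi\ne0$, let $N$ be the first integer with $|A_N^\tr\xi|\ge1$. Then $N\to\infty$ as $\xi\to0$, and $|A_N^\tr\xi|\le C$. Therefore $\psi(\xi/2)/\psi(\xi)\to\frac14$, and $\psi(\xi/2)\le\psi(\xi)$ in a ball around the origin. Now let $\eta=A_N^\tr\xi\in\T_N$ with $|\eta|\ge R$. If $\xi$ lies in this ball, halve $\eta$ until its length is in $[R,2R)$, which gives $\psi_N(\eta)\ge R^2/2-o(1)$. If not, $\psi_N(\eta)\gtrsim N$.

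(b) By (a), for every $\tau>0$,
\[
D_N\,\sfv(\tau/N)=\int_{\T_N}\mathbf 1_{\{2\psi_N\le\tau\}}\,\d\eta\longrightarrow\frac\tau{4\pi}.
\]
So $\sfv$ is regularly varying with index one. Since $\sfq(t)=\int e^{-t\lambda}\,\d\sfv(\lambda)$, Karamata's theorem gives $\sfq(t)\sim\sfv(1/t)$. The lower bound on $L_N$ follows from $\sfv(\lambda)\le C\lambda$, and \eqref{eq:potter} from Potter's bounds.

(c) The function $\Psi(\xi+\xi')-\Psi(\xi)-\Psi(\xi')$ equals $-\sum_x(1-e^{\im\xi\cdot x})(1-e^{\im\xi'\cdot x})\nu(x)$. Apply the Cauchy--Schwarz inequality. Taking $\eta'=\eta$ gives $|\Psi_N(2\eta)|\le4|\Psi_N(\eta)|$, and hence the last bound.
\end{proof}

\subsection{The ground state}

Let $\sfg_\lambda(x)=\int_\T e^{\im\xi\cdot x}(\lambda+2\psi)^{-1}\d\xi>0$ be the Green's function of the difference walk. Let $\cG(\lambda)$ be the Hilbert--Schmidt operator on $\ell^2(\operatorname{supp}\kappa)$ with entries $\sqrt{\kappa(x)}\,\sfg_\lambda(x-y)\sqrt{\kappa(y)}$. Its norm is continuous and strictly decreasing in $\lambda$. By the Birman--Schwinger principle, for $\lambda>0$ we have $\Lambda(\beta)=\lambda$ if and only if $\beta\normop{\cG(\lambda)}=1$.

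In the recurrent case $\sfg_\lambda(0)\to\infty$ as $\lambda\to0$, while $0\le\sfg_\lambda(0)-\sfg_\lambda(x)\le C|x|^2$. So $\cG(\lambda)/\sfg_\lambda(0)\to\proj$. In the transient case $\cG(\lambda)\to\cG(0)$. Both limits hold in Hilbert--Schmidt norm, by dominated convergence. In either case $\beta\cG(\Lambda)$ converges in norm to a compact operator with positive entries. Its top eigenvalue $1$ is simple, with a positive unit eigenvector $\phi$. Moreover
\begin{equation}\label{eq:gap}
\beta_N\to\beta_*\coloneqq\lim_{\lambda\to0}\normop{\cG(\lambda)}^{-1},\qquad L_N/\beta_N\to\infty .
\end{equation}
Indeed, $\beta_*=0$ in the recurrent case. In the transient case $\beta_*>0$, and $1/L_N\asymp N\sfq(N)\to0$.

Write $\omega(\xi)=\Lambda+2\psi(\xi)$.

\begin{lemma}\label{lem:ground}
There is a probability measure $\mu$ on $\T$ such that $h(x)=\int e^{\im\xi\cdot x}\,\d\mu$ is positive and $\omega\,\d\mu=\beta\,\widehat{\kappa h}\,\d\xi$. There is also $\omega_0\in(0,1]$, independent of $N$, such that
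\begin{equation}\label{eq:cos}
\sum_x\kappa(x)F(x)\cos(\xi\cdot x)\ge\frac12\sum_x\kappa(x)F(x)\qquad\text{if }2\psi(\xi)\le\omega_0,
\end{equation}
for every non-negative, non-negative definite $F$. Finally, $H=\sum_x\kappa(x)h(x)$ satisfies $1\lesssim H\le1$, and
\begin{equation}\label{eq:mubounds}
\tfrac12\beta H\,\mathbf 1_{\{\omega\le\omega_0\}}\,\d\xi\le\omega\,\d\mu\le\beta H\,\d\xi,\qquad\int\omega\,\d\mu=\beta\kappa(0).
\end{equation}
\end{lemma}

\begin{proof}
Let $h_0=1$ and $h_{j+1}=\beta\,\sfg_\Lambda*(\kappa h_j)$. These functions are positive and non-negative definite, and $\sqrt\kappa\,h_j=(\beta\cG(\Lambda))^j\sqrt\kappa$ converges to a top eigenvector. So $h_j$ converges to a positive, non-negative definite solution of $h=\beta\,\sfg_\Lambda*(\kappa h)$. Normalize it by $h(0)=1$ and let $\mu$ be its spectral measure.

Since $F\le F(0)$, the left side of \eqref{eq:cos} is at least $\sum\kappa F-F(0)(1-\hat\kappa(\xi))$. Also $\sum\kappa F\ge\kappa(0)F(0)$. It suffices to choose $\omega_0$ so that $1-\hat\kappa\le\kappa(0)/2$ on $\{2\psi\le\omega_0\}$. The last claims follow by taking $F=h$ and noting that $\kappa(0)\le H\le1$.
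\end{proof}

\subsection{Convergence to the limit}

Use as Fourier variables on $\R^4$ the total momentum $k$ and the momentum $\eta$ of the first particle. The semigroup $\cQ^{2,\theta}(t)$ preserves $k$. By its definition \cite[Section 2.1]{tsai}, it acts in the fiber over $k$ as
\begin{equation}\label{eq:limitfiber}
Q^k(t)=e^{-tE}+4\pi\int_0^t\mathrm j(s)\,e^{-s|k|^2/4}\,K(t-s)\,\d s .
\end{equation}
Here $E(\eta)=|\eta-k/2|^2+|k|^2/4$, the operator $K(t)$ has kernel $\int_0^te^{-sE(\eta)-(t-s)E(\eta')}\,\d s$, and $\mathrm j(s)=\int_0^\infty s^{u-1}e^{\theta u}\,\Gamma(u)^{-1}\d u$ has Laplace transform $1/(\log\lambda-\theta)$. After the shift $\eta\mapsto\eta+k/2$,
\begin{equation}\label{eq:structure}
Q^k(t)=e^{-t|k|^2/4}\big(e^{-t|\eta|^2}+\text{a Hilbert--Schmidt operator independent of }k\big).
\end{equation}

\begin{proposition}\label{prop:two}
For $n=1,2$ and $t>0$, $\normop{\cQ^n_N(t)-\cQ^{n,\theta}(t)}\to0$.
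\end{proposition}

\begin{proof}
We treat $n=2$. The case $n=1$ needs only Step 1 and the uniform convergence of $\mathbf 1_{\T_N}e^{-t\Psi_N}$, which follows from Lemma~\ref{lem:symbol}(a).

\emph{Step 1: reduction to fibers.} We have $\cQ^2_N(t)=J_0\,e^{Nt\cH_2}J_t^*$, where $J_t:\ell^2(\Z^4)\to L^2(\R^4)$ is the isometric extension by constants on the cells at time $t$. Define a second isometry, on the Fourier side, by
\[
I_tF(k,\eta)=D_N^{-1}\,e^{\im tk\cdot A_N^{-1}b_N}\,\hat F\big(A_N^{-\tr}\eta,A_N^{-\tr}(k-\eta)\big)\,\mathbf 1_{\T_N\times\T_N}(k,\eta).
\]
On a bounded set $B$ of frequencies, $\widehat{J_tF}$ is $I_tF$ times a factor that tends to $1$ uniformly and does not depend on $F$. As $J_tI_t^*$ is a contraction, it follows that $\normop{(J_tI_t^*-1)\mathbf 1_B}\to0$. By \eqref{eq:structure}, $\mathbf 1_B\cQ^{2,\theta}(t)\mathbf 1_B$ is close to $\cQ^{2,\theta}(t)$ in norm when $B$ is a large ball. So it suffices to show that $I_0e^{Nt\cH_2}I_t^*\to\cQ^{2,\theta}(t)$ in norm.

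Over $k\in\T_N$, this operator has as its fiber the semigroup $Q^k_N(t)$ on $L^2(\T_N)$ generated by
\[
-E_N+\frac{\beta}{L_N}\sum_x\kappa(x)\,e_x\otimes\overline{e_x},\qquad E_N(\eta)=\Psi_N(\eta)+\Psi_N(k-\eta),\qquad e_x(\eta)=e^{-\im\eta\cdot A_N^{-1}x}.
\]
We extend it by zero to $L^2(\R^2)$, and set $Q_N^k=0$ for $k\notin\T_N$. In the relative position variable, the kernel of $Q_N^k(t)$ is a partial Fourier transform of a non-negative kernel. It is therefore dominated by the kernel at $k=0$, and the same is true of $e^{-tE_N}$. In particular $\normop{Q^k_N(t)}\le e^{N\Lambda t}$. Any semigroup satisfies $Q(t)=t^{-1}\int_0^tQ(s)Q(t-s)\,\d s$. So it is enough to prove
\begin{equation}\label{eq:L1}
\int_0^t\normop{Q_N^{k_N}(s)-Q^{k_N}(s)}\,\d s\to0
\end{equation}
whenever $k_N\to k$ or $|k_N|\to\infty$.

Dyson's expansion gives
\begin{equation}\label{eq:dyson}
Q^k_N(t)=e^{-tE_N}+\sum_{x,y}\int_{[0,t]}T^k_N(\d s;x,y)\,K_N(t-s;x,y).
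\end{equation}
Here $K_N(t;x,y)$ has kernel $e_x(\eta)\overline{e_y(\eta')}\int_0^te^{-sE_N(\eta)-(t-s)E_N(\eta')}\d s$. The complex measure $T^k_N$ satisfies $|T^k_N|\le T^0_N$. For $\lambda>N\Lambda$, its Laplace transform in $s$ is the matrix
\[
\frac1{L_N}\sqrt\kappa\,\big(\beta^{-1}-\cG^k_N(\lambda)\big)^{-1}\sqrt\kappa,\qquad\cG^k_N(\lambda;x,y)=\frac{\sqrt{\kappa(x)\kappa(y)}}{L_N}\int_{\T_N}\frac{\overline{e_x}\,e_y}{\lambda+E_N}\,\d\eta .
\]
Note that $\cG^0_N(\lambda)=\cG(\lambda/N)$. The free term in \eqref{eq:dyson} converges uniformly in $(k,\eta)$ by Lemma~\ref{lem:symbol}(a), because
\begin{equation}\label{eq:ReE}
\operatorname{Re}E_N(\eta)\ge\psi_N(\eta)\vee\tfrac12\psi_N(k).
\end{equation}

\emph{Step 2: the measures.} Let $k_N\to k$ and $\lambda>0$. By Lemma~\ref{lem:symbol}(c), $|E_N-2\psi_N|\lesssim(1+\psi_N)^{1/2}$. Hence
\[
\Big|\frac1{N\Lambda+2\psi_N}-\frac1{\lambda+E_N}\Big|\lesssim(1+\psi_N)^{-3/2}.
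\]
By Lemma~\ref{lem:symbol}(a) and \eqref{eq:potter} with $p=5/4$, the integral of the right side over $\T_N\cap\{|\eta|>R\}$ is small for large $R$, uniformly in large $N$. Also $e_x\to1$ locally uniformly. Dominated convergence in $(x,y)$ now gives, in Hilbert--Schmidt norm,
\begin{equation}\label{eq:difference}
L_N\big(\cG(\Lambda)-\cG^{k_N}_N(\lambda)\big)\to c\,\proj,\qquad c=\int\Big(\frac1{e^\theta+|\eta|^2}-\frac1{\lambda+E}\Big)\d\eta=\frac{\log(\lambda+|k|^2/4)-\theta}{4\pi}.
\end{equation}
Take $\lambda>e^\theta$, so that $c>0$, and write
\[
L_N\big(\beta^{-1}-\cG^{k_N}_N(\lambda)\big)=\frac{L_N}\beta\big(1-\beta\cG(\Lambda)\big)+c\,\proj+o(1).
\]
The first operator on the right vanishes on a unit vector that tends to $\phi$. By \eqref{eq:gap}, its lower bound on the orthogonal complement tends to infinity. By the Schur complement formula, the inverse of the left side converges in norm to $\phi\otimes\phi/(c\langle\phi,\sqrt\kappa\rangle^2)$.

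Let $\varpi=\sqrt\kappa\,\phi/\langle\phi,\sqrt\kappa\rangle$, a probability on $\Z^2$. We have shown that the Laplace transform of $T^{k_N}_N(\cdot\,;x,y)$ tends to $\varpi(x)\varpi(y)/c$. For $T_N^0$ the entries are non-negative and their sum converges to $1/c$, so the convergence holds in $\ell^1(\Z^2\times\Z^2)$. Thus on bounded time intervals the measures $|T^{k}_N|$ have bounded mass and are tight in $(x,y)$, uniformly in $k$. It follows that
\begin{equation}\label{eq:Tconv}
T^{k_N}_N(\d s;x,y)\to\varpi(x)\varpi(y)\,4\pi\,\mathrm j(s)\,e^{-s|k|^2/4}\,\d s\qquad\text{vaguely on }[0,\infty).
\end{equation}

\emph{Step 3: the kernels.} By \eqref{eq:ReE}, $\int_{\T_N}|e^{-sE_N}|^2\d\eta\le e^{-s\psi_N(k)/2}D_N\,\sfq(Ns/2)$. So \eqref{eq:potter} gives, for bounded $s$,
\begin{equation}\label{eq:Kbound}
\norm{K_N(s;x,y)}_{\rm HS}\lesssim s^{-1/4}\,e^{-s\psi_N(k)/4}.
\end{equation}
If $|k_N|\to\infty$, this proves \eqref{eq:L1}, by Lemma~\ref{lem:symbol}(a) and \eqref{eq:structure}. If $k_N\to k$, then $K_N(s;x,y)\to K(s)$ in Hilbert--Schmidt norm, locally uniformly in $s>0$, by the tail estimate of Step 2. Split $K_N$ by a continuous cutoff near $s=0$. By \eqref{eq:Kbound}, the part near $0$ contributes little to the time integral \eqref{eq:L1}. For the other part, the sum in \eqref{eq:dyson} converges boundedly for each $t$, by \eqref{eq:Tconv} and tightness. The limit is \eqref{eq:limitfiber}, which is norm continuous in $k$. This proves \eqref{eq:L1}.
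\end{proof}

\begin{remark}
Take $k=0$ and $\lambda=1$ in \eqref{eq:difference}, and test against the top eigenvectors of the two operators, which both tend to $\phi$. With the monotonicity of $\Lambda(\cdot)$, this shows that \eqref{W} is equivalent to
\begin{equation}\label{eq:window}
\frac1{\beta_N}=\normop{\cG(1/N)}-\langle\phi,\sqrt\kappa\rangle^2\,\frac{\theta+o(1)}{4\pi L_N}.
\end{equation}
In the recurrent case $\phi=\sqrt\kappa$. For $\kappa=\mathbf 1_{\{0\}}$ the first term is $\int_0^\infty e^{-t/N}\sfq(t)\,\d t$. Under the hypotheses of \cite{sur26}, take $A_N=\sqrt N$ and $N=\varepsilon^{-2}$. Then $\sfg_{1/N}(0)-\frac1{4\pi}\log N$ and $\sfg_{1/N}(0)\proj-\cG(1/N)$ both converge, so $\normop{\cG(1/N)}=\frac1{4\pi}\log N+c_0+o(1)$ for some $c_0$. The coupling $2\pi|\log\varepsilon|^{-1}(1+\theta_0|\log\varepsilon|^{-1})$ used there satisfies \eqref{W} with $\theta=2\theta_0+4\pi c_0$.
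\end{remark}

\section{Boundedness of the moments}\label{sec:moments}

We need the same bounds for the polymer and for $\tZ^\varepsilon$, and we prove them together. Undoing the diffusive scaling turns $\tZ^\varepsilon$ into our model with $\Z^2$ and $\T$ replaced by $\R^2$, sums by integrals, $\psi=\frac12|\xi|^2$, $\kappa=\Phi$, $\beta=\widetilde\beta_\varepsilon$ and $N=D_N=\varepsilon^{-2}$. We call this the \emph{continuum model}, and count it as part of case (a) of Theorem~\ref{thm:law}.

In case (a), the proof below uses only Lemma~\ref{lem:symbol}(b), Lemma~\ref{lem:ground}, and the relations $\beta\to0$ and $N\Lambda\asymp1$. These hold for the continuum model too. First, $\sfv(\lambda)=\lambda/4\pi$. Second, the logarithmic expansion of the planar Green's function gives $\normop{\cG(\lambda)}=\frac1{4\pi}\log\frac1\lambda+O(1)$, so \eqref{eq:betatilde} gives $N\Lambda\asymp1$. Third, $\mu$ is constructed as before, \eqref{eq:cos} holds because $\Phi$ has compact support, and $H\to1$ because $1-h(x)\le\frac12|x|^2\int\omega\,\d\mu=\frac12\beta\kappa(0)|x|^2$.

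For a probability density $f\in L^2(\R^2)$, let $M_t=\langle f,\cZ^N_{0,t}1\rangle$. This is a continuous martingale. We write $\langle M\rangle(I)$ for the increment of its quadratic variation over an interval $I$.

\begin{proposition}\label{prop:moments}
Let $a>0$ be arbitrary in case \textup{(a)} of Theorem~\ref{thm:law}, let $a\in\{\frac12,9\}$ in case \textup{(b)}, and let $a>0$ be sufficiently small in case \textup{(c)}. Put $r=1+a$ and $\mathfrak s=1+\norm f_2^2$. There is $C$ such that, for all large $N$, all $f$ and all $t\ge0$,
\begin{equation}\label{eq:massbound}
\E\sup_{s\le t}M_s^{2r}\le Ce^{Ct}\,\mathfrak s^{a/6}.
\end{equation}
Moreover, for $\delta\in[1/N,1]$ and disjoint intervals $I_i\subset[0,t]$ of length at most $\delta$,
\begin{equation}\label{eq:qvbound}
\sum_i\E\,\langle M\rangle(I_i)^r\le Ce^{Ct}\,\mathfrak s^{a}\,\delta^{a/2}.
\end{equation}
\end{proposition}

The proof depends on $\nu$ only through $\psi$. So the proposition applies equally to the time-reversed polymer and to the polymer with symmetrized jump measure. We shall prove that, for $\alpha\in\{a/8,a/2\}$,
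\begin{equation}\label{eq:goal}
\sum_i\E\,\langle M\rangle(I_i)^r\le Ce^{Ct}\,\mathfrak s^{4\alpha/3}\,\delta^{\alpha}.
\end{equation}
The choice $\alpha=a/2$ gives \eqref{eq:qvbound}. The choice $\alpha=a/8$ and $\delta=1$ gives \eqref{eq:massbound}, by the Burkholder--Davis--Gundy inequality.

\subsection{Frequency shells}

Set $w=4\cdot8^a$ and $\rho=w^{1/\alpha}$, so that $(\rho/2)^a\ge2w$. We shall choose a small $\lambda_*\le\omega_0$ and a large $\tau_*$, both independent of $N$. Given these, define
\[
\lambda_k=\lambda_*\rho^{k-K}\quad(0\le k\le K),\qquad\text{with $K$ determined by } N\lambda_0\in[\tau_*,\rho\tau_*).
\]
We always take $\tau_*$ so large that $\lambda_0\ge4\Lambda$ and $\tau_*\ge1$. Introduce the cutoffs
\[
\chi_0=1\wedge(\omega/\lambda_0),\qquad\chi_k=\mathbf 1_{\{\omega\ge\lambda_k\}}\quad(1\le k\le K),\qquad\chi_{K+1}=0,
\]
and the masses
\[
\ell_k=\int(\chi_k-\chi_{k+1})\,\d\mu,\qquad m_k=\int(1-\chi_k)\,\d\mu .
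\]
Thus $m_{k+1}=m_k+\ell_k$ and $m_K+\ell_K=1$. We want each shell to be light compared with the mass below it.

\begin{lemma}\label{lem:shells}
Let $\sigma\in(0,1)$. One can choose $\lambda_*$ and $\tau_*$ so that the following hold for large $N$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item In case \textup{(a)}, and in case \textup{(b)} with $T$ large in terms of $a$ and $\sigma$: $\ell_k\le\sigma m_k$ for all $k\le K$.
\item In case \textup{(c)}, for all small $a$: $\ell_k\le\sigma m_k$ for all $k<K$, and $m_K\ge c_\sigma a$, where $c_\sigma\in(0,1)$ does not depend on $a$. Furthermore, the quantity
\[
\Xi=\frac1{2a}\int_{\{\lambda_*\le\omega\le\omega_0\}}(1-\omega^a)\,\d\mu
\]
satisfies $\lim_{a\to0}\liminf_{N\to\infty}\Xi=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:mubounds} and integration by parts,
\begin{align}
\ell_k&\le\beta H\int_{\{2\psi\le\rho\lambda_k\}}\frac{\d\xi}{2\psi\vee\lambda_k}\le2\beta H\int_{\lambda_k}^{2\rho\lambda_k}\frac{\sfv(s)}{s^2}\,\d s&&(k<K),\label{eq:ellbound}\\
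m_k&\ge\frac{\beta H}2\int\Big(\frac1\omega-\frac1{\lambda_k}\Big)_+\d\xi\ge c\,\beta H\int_{2\Lambda}^{\lambda_k}\frac{\sfv(s)}{s^2}\,\d s&&(k\le K).\label{eq:mbound}
\end{align}
Here $c$ depends only on $\psi$; we used $\sfv(s-\Lambda)\ge\sfv(s/2)\gtrsim\sfv(s)$ for $s\ge2\Lambda$. Since $\sfv(s)/s$ is slowly varying, there are $\tau_*$ and $\lambda'>0$, depending on $\rho$ and $\sigma$ but not on $\kappa$, such that
\begin{equation}\label{eq:lowshells}
\ell_k\le\sigma m_k\qquad\text{whenever $k<K$ and }\lambda_k\le\lambda'.
\end{equation}
For the top shell, \eqref{eq:mubounds} gives $\ell_K\le\beta\kappa(0)/\lambda_*$. In case (a), take $\lambda_*=\lambda'\wedge\omega_0$. Then $\ell_K\to0$ because $\beta\to0$, and this case is proved.

In the transient cases, let $\sfR(\lambda)=\int_0^\lambda\sfv(s)s^{-2}\,\d s$. By Lemma~\ref{lem:symbol}(b), $\sfR(1/t)\sim\int_t^\infty\sfq$.

In case (b), $\kappa(0)\lesssim1/D_T$, and $\kappa$ is supported in $\{|A_T^{-1}x|\le2\}$. For large $T$, Lemma~\ref{lem:symbol}(a) shows that $2\psi(\xi)\le1/(5T)$ implies $|A_T^\tr\xi|\le\frac12$. Then $\cos(\xi\cdot x)\ge\frac12$ on the support of $\kappa$. So we may take $\lambda_*=\omega_0=1/(5T)$, which is below $\lambda'$ for large $T$. Also $1/\beta_*\ge\int\hat\kappa^2/(2\psi)\,\d\xi\ge\sfR(\omega_0)/4$. Hence
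\[
\limsup_{N\to\infty}\ell_K\le C\,\frac{\sfv(\omega_0)/\omega_0}{\sfR(\omega_0)},
\]
with $C$ independent of $T$. The right side tends to $0$ as $T\to\infty$, by Karamata's theorem.

In case (c), condition \eqref{eq:T} says that $-(1/\sfR)'(\lambda)\le C/\lambda$. For $a\le1$ we have $\log(2\rho)\le30/a$, and so
\[
\frac1{\sfR(\lambda)}-\frac1{\sfR(2\rho\lambda)}\le\frac{C}{a}\qquad(\lambda>0).
\]
Define $\lambda_*$ by $\sfR(\lambda_*)=\sigma'a$, with $\sigma'$ small. For $\lambda\le\lambda_*$ we get $\sfR(2\rho\lambda)-\sfR(\lambda)\le2C\sigma'\,\sfR(\lambda)$. Since $\sfR(2\Lambda)\to0$, the bounds \eqref{eq:ellbound} and \eqref{eq:mbound} give $\ell_k\le\sigma m_k$ for $\lambda'<\lambda_k<\lambda_*$, with a choice of $\sigma'$ that does not depend on $a$. The remaining $k<K$ are covered by \eqref{eq:lowshells}. By \eqref{eq:mbound} and $\beta\ge\beta_*$, we also have $m_K\ge c_\sigma a$.

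Finally, $\lambda_*\to0$ as $a\to0$. By \eqref{eq:mubounds} and Fatou's lemma,
\[
\liminf_{a\to0}\liminf_{N\to\infty}\Xi\ge c\int_{\{2\psi<\omega_0\}}\frac{\log(1/2\psi)}{2\psi}\,\d\xi\ge c\int_0^{\omega_0}\sfR(s)\,\frac{\d s}s .
\]
The last integral diverges, because the differential inequality gives $\sfR(s)\ge c/\log(1/s)$ for small $s$.
\end{proof}

\subsection{The Lyapunov function}

We work in unscaled time. Let $u_0(x)$ be the mass that $f$ gives to the cell of $x$, and let $u_t(y)=\sum_xu_0(x)Z^\beta_{0,t}(x,y)$. Then $u\ge0$ and $\d u=\cL^*u\,\d t+\sqrt\beta\,u\,\d\cB$. For an It\^o process $X$, write $\cA X$ for its drift and $[X]$ for the rate of its quadratic variation. Set
\[
\iota(\xi)=\beta\sum_{x,x'}\kappa(x-x')u(x)u(x')\cos\big(\xi\cdot(x-x')\big),\qquad\Gamma=\iota(0),\qquad y(\xi)=\omega(\xi)|\hat u(\xi)|^2 .
\]
The total mass has quadratic variation rate $\Gamma$. We have $0\le\iota\le\Gamma\le\beta\norm u_2^2$, and \eqref{eq:cos} gives $\iota\ge\Gamma/2$ on $\{\omega\le\omega_0\}$. It\^o's formula and Lemma~\ref{lem:ground} give
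\begin{equation}\label{eq:balance}
\cA|\hat u|^2=\Lambda|\hat u|^2+\iota-y,\qquad\int\iota\,\d\mu=\int y\,\d\mu\le\Gamma .
\end{equation}
Indeed, both integrals equal $\beta\sum_{x,x'}(\kappa h)(x-x')u(x)u(x')$. This exact balance is the point of the argument. The drift of a high-frequency part of $\int|\hat u|^2\d\mu$ can be computed from the low frequencies, and there $\iota$ enters with a negative sign. Since $\kappa,u\ge0$, we also have, for bounded $\chi\ge0$,
\begin{equation}\label{eq:bracket}
\Big[\int\chi|\hat u|^2\,\d\mu\Big]\le4\Gamma\Big(\int\chi|\hat u|\,\d\mu\Big)^2 .
\end{equation}

For $0\le k\le K$, define
\[
x_k=\int(\chi_k-\chi_{k+1})|\hat u|^2\,\d\mu,\qquad s_k=\int(\chi_k-\chi_{k+1})|\hat u|\,\d\mu,\qquad d_k=\int_{\{\chi_k>\chi_{k+1}\}}y\,\d\mu,
\]
and $e_k=\sum_{j<k}d_j$. Then
\begin{equation}\label{eq:shellfacts}
s_k^2\le\ell_kx_k,\qquad\lambda_kx_k\le d_k\le\Gamma,\qquad\text{and}\qquad d_k\le\lambda_{k+1}x_k\ \text{ for }k<K.
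\end{equation}
To keep track of the quadratic variation, put
\[
z_k(t)=\frac{m_0}4\int_0^te^{-\lambda_k(t-s)}\,\Gamma_s\,\d s,\qquad Y_k=z_k+\sum_{i\ge k}x_i .
\]
By \eqref{eq:balance}, the drift of $\sum_{i\ge k}x_i$ is $\Lambda\sum_{i\ge k}x_i+\int(1-\chi_k)(y-\iota)\,\d\mu$. Using $d_0\le\lambda_1x_0$ when $k=0$, we obtain
\begin{equation}\label{eq:drifts}
\begin{aligned}
\cA Y_k&\le2\lambda_1Y_k+e_k-\tfrac14m_k\Gamma-\lambda_kz_k,&\qquad[Y_k]&\le8\Gamma\sum_{i\ge k}2^{i-k}s_i^2&\qquad&(k\le K),\\
\cA x_k&\le2\lambda_1x_k-d_k+\ell_k\Gamma,&[x_k]&\le4\Gamma\ell_kx_k&&(k<K).
\end{aligned}
\end{equation}

The Lyapunov function is
\[
V=\sum_{k\le K}w^kY_k^r+C_0\sum_{k<K}w^kx_k^r+\zeta\,w^KU,\qquad U=\int\chi_K\,\omega^a|\hat u|^{2r}\,\d\mu,
\]
where $\vartheta=4^{-a}m_K/60$ and $C_0=1+2^{r+1}w\,\vartheta^{-a}$. The last term of $V$ is present only in case (c), where $\zeta=\sigma c_\sigma/10$. We also need the sums
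\begin{gather*}
\Sigma_Y=\sum_{k\le K}w^k\lambda_kY_k^r,\qquad\Sigma_z=\sum_{k\le K}w^k\lambda_kz_k^r,\qquad\Sigma_d=\sum_{k<K}w^kd_kx_k^a,\\
\Sigma_e=\sum_{k\le K}w^ke_kY_k^a,\qquad\Sigma_\Gamma=\Gamma\sum_{k\le K}w^km_kY_k^a .
\end{gather*}

\begin{lemma}\label{lem:lyapunov}
For a suitable $\sigma$, and for $a$ as in Proposition~\ref{prop:moments}, $\ \frac1r\cA V\le2\lambda_1V-\vartheta\,\Sigma_Y$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to the $r$-th powers. If $a<1$, first add a positive constant to each process and then let it tend to zero; this is legitimate because each process $X$ involved has $[X]\le4\Gamma X$. By \eqref{eq:drifts}, and since $\ell_k\le\sigma m_k$ for $k<K$,
\begin{equation}\label{eq:AV}
\tfrac1r\cA V\le2\lambda_1V+\Sigma_e-\Sigma_z-C_0\Sigma_d-\big(\tfrac14-2rC_0\sigma\big)\Sigma_\Gamma+\cI .
\end{equation}
Here
\[
\cI=\sum_{i\le K}\cI_i+\zeta w^K\big(\tfrac1r\cA U-\Lambda U\big),\qquad\cI_i=4a\,\Gamma s_i^2\sum_{k\le i}w^k2^{i-k}Y_k^{a-1}.
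\]

\emph{Step 1: transfer between shells.} Let $j<k$. Distinguishing whether or not $d_j\le\vartheta2^{j-k}\lambda_kY_k$, we get
\[
d_jY_k^a\le\vartheta2^{j-k}\lambda_kY_k^r+\big(\vartheta2^{j-k}\lambda_k\big)^{-a}d_j^r .
\]
By \eqref{eq:shellfacts} and $(\rho/2)^a\ge2w$, the last term is at most $2^a\vartheta^{-a}(2w)^{-(k-j-1)}d_jx_j^a$. Multiplying by $w^k$ and summing gives
\[
\Sigma_e\le\vartheta\,\Sigma_Y+2^rw\,\vartheta^{-a}\,\Sigma_d .
\]
By Jensen's inequality, $Y_k^r\le2^az_k^r+\sum_{i\ge k}2^{a(i-k+2)}x_i^r$. Summing again and using \eqref{eq:shellfacts},
\[
\Sigma_Y\le2\cdot4^a\sum_{k\le K}w^k\lambda_k(z_k^r+x_k^r)\le2\cdot4^a\big(\Sigma_z+\Sigma_d+\Sigma_\Gamma/m_K\big).
\]
With our choice of $\vartheta$ and $C_0$, these two bounds yield
\begin{equation}\label{eq:step1}
2\Sigma_e+\vartheta\,\Sigma_Y\le\Sigma_z+C_0\Sigma_d+\tfrac1{10}\Sigma_\Gamma .
\end{equation}

\emph{Step 2: the It\^o corrections.} Call $i$ \emph{good} if $as_i^2\le r\sigma m_ix_i$. By \eqref{eq:shellfacts}, this holds whenever $\ell_i\le\sigma m_i$. For $k\le i$ we have $m_i\le2^{i-k}m_k$. Since $x_i\le Y_k$, we also have
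\[
x_iY_k^{a-1}\le8^{k-i}Y_k^a+8^{a(i-k)}x_i^a .
\]
Recalling that $w=4\cdot8^a$, we find
\begin{equation}\label{eq:good}
\sum_{i\text{ good}}\cI_i\le4r\sigma\Gamma\sum_{k\le i\le K}2^{k-i}\big(w^km_kY_k^a+w^im_ix_i^a\big)\le16r\sigma\,\Sigma_\Gamma .
\end{equation}
We claim that
\begin{equation}\label{eq:step2}
\cI\le\Sigma_e+17r\sigma\,\Sigma_\Gamma .
\end{equation}
In cases (a) and (b) every $i$ is good and the term with $U$ is absent, so \eqref{eq:good} proves the claim.

\emph{Step 3: the top shell in case \textup{(c)}.} Write $d=d_K$ and $x=x_K$. We may assume that $d>0$, as otherwise the top shell contributes nothing to $\cI$. Since $[|\hat u|^2]\le4\iota|\hat u|^2$, equation \eqref{eq:balance} and Jensen's inequality give
\[
\tfrac1r\cA U-\Lambda U\le\int\chi_K\big((1+2a)\,\iota\,y^a-y^r\big)\d\mu\le d^a\Big((1+2a)\int\chi_K\,\iota\,(y/d)^a\,\d\mu-d\Big).
\]
We have $(y/d)^a\le1+ay/d$ everywhere. On $\{\omega\le\omega_0\}$, where $\iota\ge\Gamma/2$, we may use instead $(y/d)^a\le\omega^a+a|\hat u|^2/d$. Taking the better of the two resulting bounds,
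\[
\int\chi_K\,\iota\,(y/d)^a\,\d\mu\le\int\iota\,\d\mu+a\Gamma-a\Gamma\,(\Xi-x/d)_+ .
\]
By \eqref{eq:balance}, $\int\iota\,\d\mu=d+e_K\le\Gamma$. Hence
\[
\tfrac1r\cA U-\Lambda U\le d^a\big(e_K+5a\Gamma-a\Gamma\,(\Xi-x/d)_+\big).
\]
As $\omega\le5$, we have $d^a\le2x^a$ for small $a$. Also $\zeta\le\frac12$ and $10\zeta a\le\sigma m_K$. Therefore
\begin{equation}\label{eq:corrector}
\zeta w^K\big(\tfrac1r\cA U-\Lambda U\big)\le\Sigma_e+\sigma\Sigma_\Gamma-\zeta a\,w^K\Gamma d^a\,(\Xi-x/d)_+ .
\end{equation}

By transience and \eqref{eq:mubounds}, there is $\omega_1>0$, independent of $a$ and $N$, with $\mu(\omega<\omega_1)\le\zeta$. The Cauchy--Schwarz inequality gives $s_K\le\sqrt{\zeta x}+\sqrt{d/\omega_1}$. If $d\le\zeta\omega_1x$, then $as_K^2\le4\zeta ax\le\sigma m_Kx$. So $K$ is good, and \eqref{eq:step2} follows from \eqref{eq:good} and \eqref{eq:corrector}.

If $d>\zeta\omega_1x$, we use the crude bound $s_K^2\le x\le Y_k$, which gives $\cI_K\le8a\,w^K\Gamma x^a$. For small $a$ we have $d^a\ge x^a/2$, and $\Xi\ge1/(\zeta\omega_1)+16/\zeta$ by Lemma~\ref{lem:shells}. The negative term in \eqref{eq:corrector} then absorbs $\cI_K$, and \eqref{eq:step2} holds again.

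\emph{Step 4: choice of $\sigma$.} By \eqref{eq:AV}, \eqref{eq:step1} and \eqref{eq:step2}, the lemma holds if $(17+2C_0)\,r\sigma\le\frac1{10}$. In cases (a) and (b) we have $m_K\ge\frac12$. So $C_0$ is bounded in terms of $a$ alone, and we choose $\sigma$ accordingly. In case (c), whatever the value of $\sigma$, we have $m_K^{-a}\le(c_\sigma a)^{-a}\le2$ once $a$ is small. Then $C_0$ is bounded by an absolute constant. So we take $\sigma$ to be an absolute constant, which fixes $c_\sigma$, $\zeta$ and $\omega_1$, and only then take $a$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Since $V\ge0$, $N\lambda_1\lesssim1$ and $\vartheta\gtrsim1$, Lemma~\ref{lem:lyapunov} and localization give
\begin{equation}\label{eq:dissipation}
\E\int_0^{Nt}\lambda_k\,z_k(s)^r\,\d s\le Ce^{Ct}\,w^{-k}\,V(0)\qquad(0\le k\le K).
\end{equation}
Put $\tau_k=N\lambda_k$, so that $w^k\asymp\tau_k^\alpha$. We now bound $V(0)$. At time zero, $|\hat u|\le1$ and $\norm u_2^2\le\mathfrak s/D_N$. By \eqref{eq:ellbound}, the bound $\ell_K\lesssim\beta$, and \eqref{eq:potter}, we have $x_k\le\ell_k\lesssim(\beta/L_N)\,\tau_k^{\alpha/(6r)}$. By \eqref{eq:shellfacts}, we have $x_k\le\Gamma/\lambda_k\le(\beta/L_N)\,\mathfrak s/\tau_k$. Interpolating between the two,
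\[
x_k^r\lesssim(\beta/L_N)^r\,\tau_k^{\alpha/6}\,(\mathfrak s/\tau_k)^{4\alpha/3}.
\]
The right side decays geometrically in $k$, so it also bounds $Y_k^r$. It is still summable after multiplication by $w^k$. In case (c), $U\lesssim x_K\lesssim1\wedge(\mathfrak s/N)$, so $w^KU\lesssim\mathfrak s^{4\alpha/3}N^{-\alpha/3}$, while $\beta/L_N=N^{o(1)}$. Finally, \eqref{eq:mbound} gives $m_0\gtrsim\beta/L_N$. Altogether,
\[
V(0)\lesssim m_0^r\,\mathfrak s^{4\alpha/3}.
\]

Given $\delta\in[1/N,1]$, choose $k$ with $\tau_k\asymp1/\delta$, and cut unscaled time into consecutive intervals of length $1/\lambda_k$. If $I$ is one of them, then $z_k\ge\frac{m_0}{4e^2}\int_I\Gamma$ throughout the next one. So \eqref{eq:dissipation} gives \eqref{eq:goal} for these intervals. Each $I_i$ meets a bounded number of them, and $x\mapsto x^r$ is superadditive, so \eqref{eq:goal} follows in general.
\end{proof}

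\section{Convergence to the SHF}\label{sec:shf}

In this section we prove Theorem~\ref{thm:law}. The uniformity in the next proposition will be needed in Section~\ref{sec:semigroup}.

\begin{proposition}\label{prop:lindeberg}
Suppose that one of the cases of Theorem~\ref{thm:law} holds. For $1\le j\le m$, let $s_j<t_j$, and let $f_j,g_j\ge0$ be Riemann integrable with compact support. Then, for $F\in C_b^3(\R^m)$,
\[
\E F\big((\langle f_j,\cZ^N_{s_j,t_j}g_j\rangle)_{j}\big)-\E F\big((\langle f_j,\cZ^\theta_{s_j,t_j}g_j\rangle)_{j}\big)\longrightarrow0,
\]
uniformly over separate translations of the $2m$ test functions.
\end{proposition}

\begin{proof}
Fix an exponent $a\le\frac12$ allowed by Proposition~\ref{prop:moments}. Write $\cZ=\cZ^N$, and let $\tZ=\tZ^\varepsilon$ be independent of it, with $\varepsilon^2\le1/N$. We take limits in the following order: first $\limsup_{\varepsilon\to0}$, then the supremum over translations, then $N\to\infty$. We write $o(1)$ for a quantity that vanishes in this limit. The mean measure of the SHF has a density, so (F1) applies to our test functions. It is thus enough to compare $\cZ$ with $\tZ$.

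Take a partition $\{\tau_i\}$ of $[\min s_j,\max t_j]$ that has mesh at most $\delta\le1$ and contains all the $s_j$ and $t_j$. Consider the hybrid flows that use $\cZ$ before $\tau_i$ and $\tZ$ after it. The first hybrid is $\tZ$ and the last is $\cZ$. Let $\widetilde X$ and $X$ be the vectors in $\R^m$ produced by the hybrids with indices $i$ and $i+1$. If $[\tau_i,\tau_{i+1}]\subset[s_j,t_j]$, then
\[
X_j=\langle u_j,\cZ_{\tau_i,\tau_{i+1}}v_j\rangle,\qquad\widetilde X_j=\langle u_j,\tZ_{\tau_i,\tau_{i+1}}v_j\rangle,\qquad u_j=\cZ_{s_j,\tau_i}^*f_j,\qquad v_j=\tZ_{\tau_{i+1},t_j}g_j .
\]
Here a flow over an interval of length zero is read as the identity. Let $\E_i$ be the conditional expectation given the lattice noise before $\tau_i$ and the continuum noise after $\tau_{i+1}$. The other coordinates of $X$ and $\widetilde X$ agree, and are constant under $\E_i$. Put $\Delta_i=X-\E_iX$ and $\widetilde\Delta_i=\widetilde X-\E_i\widetilde X$. Since $2<2r\le3$, Taylor's formula gives
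\begin{equation}\label{eq:taylor}
\E_iF(X)=F(\E_iX)+\tfrac12\big\langle F''(\E_iX),\E_i\Delta_i^{\otimes2}\big\rangle+O\big(\E_i|\Delta_i|^{2r}\big),
\end{equation}
and likewise for $\widetilde X$.

\emph{Step 1: the remainders.} We show that
\begin{equation}\label{eq:remainder}
\sum_i\E|\Delta_i|^{2r}+\sum_i\E|\widetilde\Delta_i|^{2r}\lesssim\delta^{a/4}.
\end{equation}
The $j$-th coordinate of $\Delta_i$ is the increment over $[\tau_i,\tau_{i+1}]$ of the martingale $s\mapsto\langle f_j,\cZ_{s_j,s}\varphi_s\rangle$, where $\varphi_s=(\E\cZ_{s,\tau_{i+1}})v_j$. Its quadratic variation is that of $M_s=\langle f_j,\cZ_{s_j,s}1\rangle$, with a factor $\varphi_s(x)\varphi_s(x')$ inserted in the sum that defines $\Gamma$.

Each value of $\varphi_s$ has the form $\langle f,\tZ_{\tau_{i+1},t_j}g_j\rangle$, where $f$ is a probability density with $\norm f_2^2=D_N\,\sfq(N(\tau_{i+1}-s))$. Let $\delta_s=(\tau_{i+1}-s)\vee N^{-1}$. By \eqref{eq:potter}, and \eqref{eq:massbound} for the continuum model, $\sup_x\E\varphi_s(x)^{2r}\lesssim\delta_s^{-a/4}$. Now $\varphi$ is independent of the lattice noise. The Burkholder--Davis--Gundy inequality, followed by Minkowski's inequality in the continuum noise, gives
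\[
\E|\Delta_{i,j}|^{2r}\lesssim\E\Big(\int_{\tau_i}^{\tau_{i+1}}\delta_s^{-a/(4r)}\,\d\langle M\rangle_s\Big)^r .
\]
Split the integral according to the dyadic size $2^{-l}\delta$ of $\delta_s$. Apply Minkowski's inequality jointly in the index $i$ and the noise, and then \eqref{eq:qvbound}. This gives
\[
\Big(\sum_i\E|\Delta_{i,j}|^{2r}\Big)^{1/r}\lesssim\sum_{l\ge0}(2^{-l}\delta)^{-a/(4r)}\,(2^{-l}\delta)^{a/(2r)}\lesssim\delta^{a/(4r)}.
\]

For $\widetilde\Delta_i$, reverse time and exchange the roles of the two models. The values of $\varphi_s$ are now $\langle f_j,\cZ_{s_j,\tau_i}f\rangle$, with $f$ a Gaussian density of variance $s-\tau_i$. If $\tau_i=s_j$ they are bounded. Otherwise $f$ may be replaced by its cell average, whose squared norm is at most $(s-\tau_i)^{-1}\wedge D_N$. The same argument then applies, with \eqref{eq:massbound} for the polymer and \eqref{eq:qvbound} for the continuum model. This proves \eqref{eq:remainder}.

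\emph{Step 2: the first two moments.} For a fixed partition, we claim that
\begin{equation}\label{eq:matching}
\E\big|\E_iX-\E_i\widetilde X\big|^2+\E\big|\E_iX^{\otimes2}-\E_i\widetilde X^{\otimes2}\big|=o(1).
\end{equation}
Let $P$ be the heat operator at a small positive time. The three factors in $X_j$ are independent, and so are those in $\widetilde X_j$. Hence replacing $u_j,v_j$ by $Pu_j,Pv_j$ changes $X_j$ and $\widetilde X_j$ by variables whose second moments are at most
\[
C\norm{(1-P)^{\otimes2}\,\E u_j^{\otimes2}}_2+C\norm{(1-P)^{\otimes2}\,\E v_j^{\otimes2}}_2 .
\]
By Proposition~\ref{prop:two} and (F2), we may replace $\E u_j^{\otimes2}$ by $\cQ^{2,\theta}(\tau_i-s_j)f_j^{\otimes2}$, and similarly for $v_j$, at a cost of $o(1)$. The resulting bound is invariant under translations and vanishes as $P$ tends to the identity. So it suffices to prove \eqref{eq:matching} after the replacement.

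The difference of the conditional second moments of coordinates $j,l$ is then at most
\[
\big\Vert\big(\E\cZ_{\tau_i,\tau_{i+1}}^{\otimes2}-\E\tZ_{\tau_i,\tau_{i+1}}^{\otimes2}\big)^*(Pu_j\otimes Pu_l)\big\Vert_2\ \norm{Pv_j}_2\,\norm{Pv_l}_2 .
\]
The operator $P$ is bounded from $L^1$ to $L^2$. So \eqref{eq:massbound} bounds $\E\norm{Pu_j}_2^2$ and $\E\norm{Pv_j}_2^2$. The $u_j$ are independent of the $v_j$ and do not depend on $\varepsilon$. By (F2), dominated convergence and Proposition~\ref{prop:two}, the last display has expectation $o(1)$. The conditional means are handled in the same way, using the case $n=1$. This proves \eqref{eq:matching}.

By \eqref{eq:matching}, $\E_i\Delta_i^{\otimes2}-\E_i\widetilde\Delta_i^{\otimes2}$ is $o(1)$ in $L^1$. By \eqref{eq:remainder}, each of the two terms is bounded in $L^r$. So the expectations of the first two terms in \eqref{eq:taylor} agree for $X$ and $\widetilde X$, up to $o(1)$. Summing over $i$, the total error is at most $C\delta^{a/4}+o(1)$. Now let $\delta\to0$.
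\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The measures $\cZ^N_{s,t}$ are tight, since their means converge. Proposition~\ref{prop:lindeberg} therefore gives the convergence of the finite-dimensional distributions in all three cases.

It remains to prove tightness in $\paths$ in cases (a) and (b). Take $a=9$ and non-negative $f,g\in C_c^\infty(\R^2)$. Let $X_{s,t}=\langle f,\cZ^N_{s,t}g\rangle$ and $M_t=\langle f,\cZ^N_{s,t}1\rangle$, with $s\le t$ in a bounded interval. For $\delta\le1$, the increment $X_{s,t+\delta}-X_{s,t}$ is the sum of its conditional mean given the noise before $t$ and a martingale increment.

The conditional mean is $\langle f,\cZ^N_{s,t}(\mathbb E g(\cdot+S^N_\delta)-g)\rangle$. By Lemma~\ref{lem:symbol}(c), its absolute value is at most $\delta M_t\int|\Psi_N\hat g|\,\d\eta\lesssim\delta M_t$. The martingale increment has $2r$-th moment at most $C\,\E\langle M\rangle([t,t+\delta])^r$. If $\delta\ge N^{-2}$, then \eqref{eq:qvbound} bounds this by $C(\delta\vee N^{-1})^{a/2}\le C\delta^{a/4}$. If $\delta<N^{-2}$, then $\d\langle M\rangle\lesssim NM^2\,\d t$ and \eqref{eq:massbound} bound it by $C(N\delta)^r\le C\delta^{a/4}$.

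Increments in $s$ are treated by time reversal. Thus
\[
\E|X_{s,t}-X_{s',t'}|^{20}\lesssim\big(|s-s'|+|t-t'|\big)^{9/4}.
\]
By Kolmogorov's criterion, the processes $X$ are tight. A countable family of such products $f\otimes g$ embeds $\mathcal M_+(\R^4)$ as a closed subset of $\R^{\mathbb N}$. So $\cZ^N$ is tight in $\paths$.
\end{proof}

\section{Convergence of the semigroups}\label{sec:semigroup}

We now prove Theorem~\ref{thm:main}. Clearly (i) implies (ii).

\subsection{Sufficiency}

Assume (iii). We begin with a uniform bound.

\begin{lemma}\label{lem:uniform}
For each $n$ there is $C$ such that $\normop{\cQ^n_N(t)}\le e^{Ct}$ for all $t\ge0$ and all large $N$.
\end{lemma}

\begin{proof}
The operator $\cH_n^{\rm s}=\frac12(\cH_n+\cH_n^*)$ generates the $n$-th moment of the polymer with symmetrized jump measure. Apply \eqref{eq:massbound} to this polymer, with $2r\ge n$ and $f$ uniform on one cell. By H\"older's inequality, every diagonal entry of $e^{t\cH_n^{\rm s}}$ is at most $C_Ne^{Ct/N}$, where $C$ does not depend on $N$. So the spectral measure of every basis vector is supported in $(-\infty,C/N]$. Hence $\cH_n^{\rm s}\le C/N$, and $\normop{e^{Nt\cH_n}}\le e^{Ct}$.
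\end{proof}

Fix $t>0$ and write $\cZ=\cZ^N_{0,t}$, $\cQ_N^n=\cQ_N^n(t)$ and $\cQ^n=\cQ^{n,\theta}(t)$. For $\delta>0$ and $z\in\delta\Z^2$, let $\mathsf e_z=\delta^{-1}\mathbf 1_{z+[0,\delta)^2}$. Lemma~\ref{lem:uniform} supplies uniform integrability. So Proposition~\ref{prop:lindeberg} and (F1) give
\begin{equation}\label{eq:entries}
\sup_{z_i,z_i'}\big|\big\langle\mathsf e_{z_1}\otimes\dots\otimes\mathsf e_{z_n},\,(\cQ^n_N-\cQ^n)\,\mathsf e_{z'_1}\otimes\dots\otimes\mathsf e_{z'_n}\big\rangle\big|\longrightarrow0 .
\end{equation}
In particular $\cQ^n_N\to\cQ^n$ weakly.

To pass to the norm, we approximate by band matrices. The tool is Haagerup's Cauchy--Schwarz inequality \cite{haa85}: for real random kernels $X$ and $Y$,
\begin{equation}\label{eq:haagerup}
\normop{\E\,X\otimes Y}^2\le\normop{\E\,X\otimes X}\,\normop{\E\,Y\otimes Y}.
\end{equation}
To prove it, test $\E\,X\otimes Y$ against unit vectors with Schmidt decompositions $\sum_ic_i\,f_i\otimes f_i'$ and $\sum_jc'_j\,g_j\otimes g_j'$. The result is $\sum_{i,j}c_ic'_j\,\E\langle f_i,Xg_j\rangle\langle f'_i,Yg'_j\rangle$. Apply the Cauchy--Schwarz inequality, and note that $\sum_{i,j}c_ic'_j\,\E\langle f_i,Xg_j\rangle^2$ is a matrix element of $\E\,X\otimes X$ between unit vectors.

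Let $\mathfrak m$ be a probability measure on $\R^2$ whose characteristic function $\chi$ has compact support. For $R\ge1$, define
\[
W_\xi=\sum_ze^{\im\xi\cdot z}\,\mathsf e_z\otimes\mathsf e_z,\qquad\cT X=\int W_{\xi/R}\,X\,W_{\xi/R}^*\ \mathfrak m(\d\xi).
\]
Thus $\cT X$ is the band matrix with entries $\chi((z-z')/R)\,\langle\mathsf e_z,X\mathsf e_{z'}\rangle$. The same formula lets $\cT$ act on any one factor of a tensor product. This action does not increase the operator norm, and it preserves bounded weak convergence. By \eqref{eq:entries} and Schur's test,
\begin{equation}\label{eq:band}
\normop{\cT^{\otimes n}(\cQ^n_N-\cQ^n)}\to0\qquad\text{for fixed $\delta$ and $R$.}
\end{equation}

Next, the number $\epsilon=\normop{((1-\cT)\otimes1)\cQ^2}$ tends to $0$ as $\delta\to0$ and $R\to\infty$. Indeed, $\normop{W_\xi-e^{\im\xi\cdot x}W_0}\le2\delta|\xi|$. By \eqref{eq:structure}, compressing $\cQ^2$ by $W_0\otimes1$ changes it little in norm when $\delta$ is small. Also by \eqref{eq:structure}, $\cQ^2$ is norm continuous under conjugation by $e^{\im\xi\cdot x_1}$, which shifts both $k$ and $\eta$ by $\xi$. So Proposition~\ref{prop:two} gives
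\[
\limsup_{N\to\infty}\normop{\E(\cZ-\cT\cZ)^{\otimes2}}=\limsup_{N\to\infty}\normop{(1-\cT)^{\otimes2}\cQ^2_N}\le2\epsilon .
\]
Write $\cZ^{\otimes n}-(\cT\cZ)^{\otimes n}$ as a telescoping sum. To each term apply \eqref{eq:haagerup}, with $X=\cZ-\cT\cZ$ and with $Y$ the product of the other $n-1$ factors. Since $\normop{\E\,Y\otimes Y}\le\normop{\cQ_N^{2n-2}}$, Lemma~\ref{lem:uniform} yields
\[
\limsup_{N\to\infty}\normop{\cQ^n_N-\cT^{\otimes n}\cQ^n_N}\le C\sqrt\epsilon .
\]
By weak convergence, the same bound holds for $\cQ^n$. Together with \eqref{eq:band}, this proves that $\normop{\cQ^n_N(t)-\cQ^{n,\theta}(t)}\to0$ for every $t>0$.

Finally, split $[0,t]$ at a time $s$, use the flow property, and average over $s$. This gives
\[
\normop{\cQ^n_N(t)-\cQ^{n,\theta}(t)}\le\frac{2e^{Ct}}t\int_0^t\normop{\cQ^n_N(s)-\cQ^{n,\theta}(s)}\,\d s .
\]
So the convergence is locally uniform in $t>0$, and (i) holds.

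\subsection{Necessity}

Assume (ii). For $n=1$, since the cells shrink to points, we get $\mathbb E\langle f,g(\cdot+S^N_1)\rangle\to\langle f,e^{\Delta/2}g\rangle$ for all $f,g\in C_c(\R^2)$. The functions $z\mapsto\langle f,g(\cdot+z)\rangle$ are dense in $C_0(\R^2)$, so \eqref{CLT} holds.

For $\theta'\in\R$, let $\beta_N(\theta')=1/\normop{\cG(e^{\theta'}/N)}$. Proposition~\ref{prop:two} applies to this coupling. For non-zero $f,g\ge0$, the second moment $\E\langle f,\cZ^N_{0,1}g\rangle^2$ is non-decreasing in the coupling, and $\langle f^{\otimes2},\cQ^{2,\theta'}(1)g^{\otimes2}\rangle$ is strictly increasing in $\theta'$. So the case $n=2$ forces $\beta_N(\theta')<\beta_N<\beta_N(\theta'')$ for large $N$, whenever $\theta'<\theta<\theta''$. This is \eqref{W}.

Suppose that \eqref{R} fails. Then $\beta_N\ge\beta_*>0$. Take $f,g\ge0$ with $f(0)>0$ and $g\ne0$. In the Feynman--Kac formula, keep only the paths on which all $n$ walks start at the origin and do not jump before time $\ell=\log^2N$. The laws of $S_{N-\ell}$ and $S_N$ are asymptotically equal in total variation, because this is true of the numbers of jumps. Therefore
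\[
\E\langle f,\cZ^N_{0,1}g\rangle^n\gtrsim D_N^{-n}\exp\Big(\Big(\beta_*\kappa(0)\binom n2-n\Big)\log^2N\Big).
\]
Since $D_N=N^{1+o(1)}$, the right side diverges for $n>1+2/(\beta_*\kappa(0))$. This contradicts (ii), and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{A deterministic limit in the critical window}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The convergence of $\cQ^2_N(t)$ is Proposition~\ref{prop:two}. Let $z=1/\log N$ and $p=2-z$. Let $f\in C_c(\R^2)$ be a probability density, and define $u_t$ as in Section~\ref{sec:moments}.

Consider a martingale $X_s=\sum_yu_s(y)\varphi_s(y)$, where $\varphi\ge0$ solves the backward equation of the walk. Since $p<2$ and $X_s\ge u_s(y)\varphi_s(y)$ for each $y$, It\^o's formula gives
\begin{equation}\label{eq:fractional}
\E X_t^p\le X_0^p+\beta\,\frac{p(p-1)}2\int_0^t\sum_y\E u_s(y)^p\,\varphi_s(y)^p\,\d s .
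\end{equation}
Take $\varphi_s(y)=\sfp_{t-s}(x-y)$ and sum over $x$. By Jensen's inequality, $\sum_x\sfp_t(x)^p\le\sfq(t)^{1-z}$. So the locally bounded function $G(t)=\sum_x\E u_t(x)^p$ satisfies
\[
G(t)\le G(0)+\beta\,\frac{p(p-1)}2\int_0^t\sfq(t-s)^{1-z}\,G(s)\,\d s .
\]
For this $\kappa$ we have $1/\beta=\int_0^\infty e^{-\Lambda t}\sfq(t)\,\d t$. Hence $G(t)\le e^{\Lambda t}G(0)/(1-\Theta)$, provided that
\[
\Theta\coloneqq\frac{p(p-1)}2\cdot\frac{\int_0^\infty e^{-\Lambda t}\,\sfq(t)^{1-z}\,\d t}{\int_0^\infty e^{-\Lambda t}\,\sfq(t)\,\d t}<1 .
\]

We have $0\le\sfq^{1-z}-\sfq\le z\,\sfq^{1-z}\log(1/\sfq)$. Also $e^{-\Lambda t}\sfq(t)^{-z}$ is bounded uniformly in $t$ and $N$, because $\sfq(t)\gtrsim(1+t)^{-2}$ and $\Lambda\asymp1/N$. By dominated convergence,
\[
\Theta=1-z\bigg(\frac32-\frac{\int_0^\infty\sfq\log(1/\sfq)}{\int_0^\infty\sfq}+o(1)\bigg).
\]
So \eqref{eq:entropy} gives $1-\Theta\gtrsim1/\log N$. Moreover $G(0)\le(\norm f_\infty/D_N)^{1-z}\lesssim1/D_N$.

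Now let $g\in C_c(\R^2)$ be non-negative, and put $X=\langle f,\cZ^N_{0,t}g\rangle$. A second use of \eqref{eq:fractional}, this time with $\varphi\le\norm g_\infty$, gives
\[
\E X^p-(\E X)^p\lesssim\int_0^{Nt}G(s)\,\d s\lesssim\frac{\log N}{L_N}\asymp\int_{N/2}^N\sfq\log\frac1\sfq\longrightarrow0 .
\]
For $x\ge0$, bounded $m\ge0$ and $p\in[\frac32,2]$, we have $x^p-m^p-pm^{p-1}(x-m)\ge c\,(|x-m|^2\wedge1)$. So $X-\E X\to0$ in probability. Since $\E X\to\langle f,e^{t\Delta/2}g\rangle$, the first part of the theorem follows.

For the second part, note that the modified walk is the sum of $S_{t/10}$ and an independent centered walk whose covariance is $c_Rt$ times the identity. It satisfies \eqref{CLT} with the matrices $(A_{N/10}A_{N/10}^\tr+c_RN)^{1/2}$ and the centering $b_{N/10}$. Its collision probability is
\[
\sfq_R(t)=\int_\T\exp\Big(-\frac t5\,\psi-\frac{9t}5\,(1-\hat{\mathsf u}_R)\Big)\,\d\xi\le\sfq(t/10).
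\]
As $R\to\infty$, it tends to $\sfq_\infty(t)=e^{-9t/5}\,\sfq(t/10)$, which lies between $e^{-2t}$ and $e^{-9t/5}$. The function $x\log(e/x)$ increases on $(0,1]$, and $\sfq\log(e/\sfq)$ is integrable by hypothesis and Lemma~\ref{lem:symbol}(b). So both integrals in \eqref{eq:entropy} converge as $R\to\infty$, by dominated convergence. In the limit,
\[
\int_0^\infty\sfq_\infty\log\frac1{\sfq_\infty}\le\int_0^\infty2t\,e^{-9t/5}\,\d t=\frac{50}{81}<\frac34\le\frac32\int_0^\infty\sfq_\infty .
\]
Hence \eqref{eq:entropy} holds for large $R$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{bc98} L.~Bertini and N.~Cancrini. \emph{The two-dimensional stochastic heat equation: renormalizing a multiplicative noise}. J. Phys. A 31 (1998), 615--622.

\bibitem{bgt} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{cc09} A.~Camanes and P.~Carmona. \emph{The critical temperature of a directed polymer in a random environment}. Markov Process. Related Fields 15 (2009), 105--116.

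\bibitem{crw26} J.~Cao, G.~Rang and J.-L.~Wu. \emph{Critical stochastic heat flow for planar directed polymers with non-summable spatial correlations}. arXiv:2612.28244.

\bibitem{csz17} F.~Caravenna, R.~Sun and N.~Zygouras. \emph{Universality in marginally relevant disordered systems}. Ann. Appl. Probab. 27 (2017), 3050--3112.

\bibitem{csz19} F.~Caravenna, R.~Sun and N.~Zygouras. \emph{On the moments of the $(2+1)$-dimensional directed polymer and stochastic heat equation in the critical window}. Comm. Math. Phys. 372 (2019), 385--440.

\bibitem{csz23} F.~Caravenna, R.~Sun and N.~Zygouras. \emph{The critical 2d stochastic heat flow}. Invent. Math. 233 (2023), 325--460.

\bibitem{ch06} P.~Carmona and Y.~Hu. \emph{Strong disorder implies strong localization for directed polymers in a random environment}. ALEA 2 (2006), 217--229.

\bibitem{dr04} J.~Dimock and S.~G.~Rajeev. \emph{Multi-particle Schr\"odinger operators with point interactions in the plane}. J. Phys. A 37 (2004), 9157--9173.

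\bibitem{dhp26} H.~Drillick, J.~Hou and S.~Parekh. \emph{A universality result for the critical 2d stochastic heat flow}. arXiv:2609.15832.

\bibitem{ed92} M.~R.~Evans and B.~Derrida. \emph{Improved bounds for the transition temperature of directed polymers in a finite-dimensional random medium}. J. Stat. Phys. 69 (1992), 427--437.

\bibitem{gh22} M.~Griesemer and M.~Hofacker. \emph{From short-range to contact interactions in two-dimensional many-body quantum systems}. arXiv:2103.06834.

\bibitem{gqt21} Y.~Gu, J.~Quastel and L.-C.~Tsai. \emph{Moments of the 2D SHE at criticality}. Probab. Math. Phys. 2 (2021), 179--219.

\bibitem{haa85} U.~Haagerup. \emph{Injectivity and decomposition of completely bounded maps}. In Lecture Notes in Math. 1132, Springer, 1985, 170--222.

\bibitem{jl25} S.~Junk and H.~Lacoin. \emph{Coincidence of critical points for directed polymers for general environments and random walks}. arXiv:2502.04113.

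\bibitem{sur26} S.~Surendranath. \emph{Continuous-time directed polymers to the Critical SHF via moments}. arXiv:2608.11603.

\bibitem{tsai} L.-C.~Tsai. \emph{Stochastic heat flow by moments}. arXiv:2410.14657.

\bibitem{zyg24} N.~Zygouras. \emph{Directed polymers in a random environment: a review of the phase transitions}. Stochastic Process. Appl. 177 (2024), 104431.

\end{thebibliography}

\end{document}
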